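\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Convex combinations of slices in $C(K)$]
{An explicit decomposition for convex combinations of slices in $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof, based on a single explicit formula, of the
  theorem of Abrahamsen and Lima that finite convex combinations of
  slices of the unit ball are relatively weakly open in $c_0$ and in
  $C(K)$ for $K$ scattered compact Hausdorff.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

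Let $X$ be a Banach space over the real or complex field, and write
$B_X$ for its closed unit ball. A \emph{slice} of $B_X$ is a set
\begin{equation*}
  \{x \in B_X : \Re f(x) > 1 - \varepsilon\},
\end{equation*}
where $f \in X^*$ has norm one and $\varepsilon > 0$. A \emph{finite
convex combination} of sets $U_1,\dots,U_k \subset B_X$ is a set
$\sum_{i=1}^k \lambda_i U_i$ with $\lambda_i > 0$ and
$\sum_{i=1}^k \lambda_i = 1$.

Bourgain's lemma \cite[Lemma~II.1]{GGMS} provides a finite convex
combination of slices inside any non-empty relatively weakly open subset
of $B_X$. Such combinations need not be relatively weakly open
themselves. Abrahamsen and Lima \cite[Theorems~2.3 and~2.4]{AL} proved
that they are when $X = C(K)$ with $K$ scattered compact, and when
$X = c_0$. Haller, Kuuseok and P\~oldvere \cite[Theorem~3.1]{HKP} showed
that scatteredness is necessary.

Given $x = \sum_i \lambda_i z_i$, the task is to decompose every $y$ in
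the ball that is weakly close to $x$ into pieces weakly close to the
$z_i$. The proof in \cite{AL} selects a finite subset of $K$, treats
three cases at each of its points, and patches the results together with
Urysohn functions. Abrahamsen, Becerra Guerrero, Haller, Lima and
P\~oldvere \cite[Theorem~2.5]{ABHLP} simplified the local step, and
extended the theorem to arbitrary relatively weakly open sets and to
certain spaces of vector-valued functions. They too work near a finite
subset of $K$, and they patch using the theorems of Tietze and Urysohn.
L\'opez-P\'erez and Medina \cite[Theorems~2.3 and~3.5]{LM} obtained
further extensions, among them to all isometric preduals of
$\ell_1(\Gamma)$, from continuous selection theorems. Recently Haller
\cite{H} proved that, in any Banach space, the property for slices is
equivalent to the property for relatively weakly open sets.

The purpose of this note is to show that in $C(K)$ the pieces can simply
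be written down. They are
\begin{equation}\label{eq:formula}
  T_i y = y + \frac{1-|y|}{1-|y|+|y-x|}\,(z_i - x).
\end{equation}
This decomposes every $y$ in the ball, near $x$ or not, and the pieces
depend weakly continuously on $y$. There are no finite sets,
neighborhoods or small constants to choose, and no extension or
selection theorem is needed. See Theorems~\ref{thm:CK} and~\ref{thm:c0}.

The closest earlier argument is \cite[Proposition~2.3]{ABHLP}. It uses
the maps $y \mapsto y + (1-r)(z_i-x)$, with a small constant $r$, near an
interior point $x$ of a unit ball, and the identity map near an extreme
point. The shape of \eqref{eq:formula} and the distinction between these
two kinds of points are already present there. Our contribution is the
variable coefficient in \eqref{eq:formula}, which makes localization and
patching unnecessary.

\section{Main result}
\label{sec:main-result}

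\begin{definition}
  A topological space is \emph{scattered} if each of its non-empty
  closed subsets has a relatively isolated point.
\end{definition}

Let $K$ be a scattered compact Hausdorff space. Like the proofs in
\cite{AL} and \cite{ABHLP}, ours uses Rudin's theorem \cite{R} that every
$f \in C(K)^*$ has the form $f(y) = \sum_{t \in K} a_t y(t)$ with
$\sum_{t \in K} |a_t| < \infty$.\footnote{For completeness, here is the
standard argument. Represent $f$ by a regular Borel measure $\mu$ and put
$\nu = \mu - \sum_t \mu(\{t\})\delta_t$. If $\nu \ne 0$, the support of
$|\nu|$ has an isolated point $t$. Then $|\nu|(\{t\}) > 0$, although
$\nu(\{t\}) = 0$.}
The series converges uniformly for $y \in B_{C(K)}$. Hence
\emph{the weak topology of $B_{C(K)}$ is the topology of pointwise
convergence} (cf.\ \cite[Lemma~2.6]{ABHLP}).

The only estimate we need is the following one for scalars.

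\begin{lemma}\label{lem:disc}
  For scalars $a, b$ with $|a| < 1$ and $|b| \le 1$, put
  \begin{equation*}
    \gamma(a,b) = \frac{1-|b|}{1-|b|+|b-a|}.
  \end{equation*}
  Then $\gamma$ is continuous, $0 \le \gamma \le 1$, $\gamma(a,a) = 1$,
  and
  \begin{equation*}
    |b + \gamma(a,b)(c-a)| \le 1 \quad \text{whenever } |c| \le 1.
  \end{equation*}
\end{lemma}

\begin{proof}
  The denominator is at least $1-|a| > 0$, so the first three claims are
  clear. Writing $\gamma$ for $\gamma(a,b)$, we have
  \begin{align*}
    |b + \gamma(c-a)|
    &= |(1-\gamma)b + \gamma c + \gamma(b-a)| \\
    &\le |b| + \gamma\,(1-|b|+|b-a|) = 1. \qedhere
  \end{align*}
\end{proof}

\begin{theorem}\label{thm:CK}
  Let $K$ be a scattered compact Hausdorff space. In the real or complex
  space $C(K)$, any finite convex combination of relatively weakly open
  subsets of the unit ball, and in particular of slices, is relatively
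  weakly open.
\end{theorem}

\begin{proof}
  Write $B = B_{C(K)}$. Let $C = \sum_{i=1}^k \lambda_i U_i$ be such a
  combination and let $x = \sum_{i=1}^k \lambda_i z_i$ with
  $z_i \in U_i$. Put $V = \{t \in K : |x(t)| < 1\}$. Scalars of modulus
  one are extreme points of the unit disc (or interval), so $z_i = x$
  off $V$.

  For $y \in B$ define
  \begin{equation*}
    T_i y =
    \begin{cases}
      y + \gamma(x,y)\,(z_i - x) & \text{on } V,\\
      y & \text{off } V.
    \end{cases}
  \end{equation*}
  The function $T_i y$ is clearly continuous on the open set $V$. It is
  also continuous at each $t \notin V$, because
  $|T_i y - y| \le |z_i - x|$ on $K$ and $z_i(t) = x(t)$. Thus
  $T_i y \in B$ by Lemma~\ref{lem:disc}. Since $\gamma(a,a) = 1$ and
  $\sum_i \lambda_i (z_i - x) = 0$, we have
  \begin{equation}\label{eq:section}
    T_i x = z_i
    \qquad \text{and} \qquad
    \sum_{i=1}^k \lambda_i T_i y = y \quad (y \in B).
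  \end{equation}

  For fixed $t$, the value $(T_i y)(t)$ is a continuous function of
  $y(t)$. So $T_i \colon B \to B$ is continuous for the topology of
  pointwise convergence, which is the weak topology. Therefore
  $W = \bigcap_{i=1}^k T_i^{-1}(U_i)$ is relatively weakly open, and
  $x \in W \subset C$ by \eqref{eq:section}.
\end{proof}

The same maps work for functions vanishing at infinity.

\begin{theorem}\label{thm:c0}
  The conclusion of Theorem~\ref{thm:CK} holds in $c_0$, and more
  generally in $C_0(L)$ for any scattered locally compact Hausdorff
  space $L$.
\end{theorem}

\begin{proof}
  The one-point compactification $K = L \cup \{\infty\}$ is scattered,
  and $C_0(L)$ is the subspace $\{y \in C(K) : y(\infty) = 0\}$, with the
  inherited weak topology. If the $z_i$ belong to this subspace, then
  $(T_i y)(\infty) = y(\infty)$. Hence each $T_i$ maps $B_{C_0(L)}$ into
  itself, and we conclude as before.
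\end{proof}

\section{Questions and remarks}
\label{sec:questions-remarks}

The proof of Theorem~\ref{thm:CK} gives more than openness. For
$X = C(K)$ with $K$ scattered, the map
\begin{equation*}
  (B_X)^k \to B_X, \qquad
  (u_1,\dots,u_k) \mapsto \sum_{i=1}^k \lambda_i u_i,
\end{equation*}
has a weakly continuous right inverse, defined on all of $B_X$, passing
through any prescribed point $(z_1,\dots,z_k)$. This suggests a question
that we leave open. Do such right inverses exist in every Banach space in
which finite convex combinations of slices are relatively weakly open?

\begin{remark}
  Scatteredness served only to identify the weak topology of the ball.
  For an arbitrary compact Hausdorff space $K$, the same proof shows that
  finite convex combinations of pointwise open subsets of $B_{C(K)}$ are
  pointwise open in $B_{C(K)}$.
\end{remark}

\begin{remark}
  Lemma~\ref{lem:disc} and its proof are valid in any normed space, with
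  the norm in place of the modulus. Let $E$ be a finite-dimensional
  strictly convex space and let $K$ be scattered compact. Unit vectors of
  $E$ are extreme points of $B_E$. Moreover, Rudin's theorem applied to
  each coordinate shows that the weak and pointwise topologies agree on
  $B_{C(K,E)}$. So the proof of Theorem~\ref{thm:CK} applies unchanged to
  $C(K,E)$, and recovers the strictly convex case of
  \cite[Theorem~2.5]{ABHLP}.
\end{remark}

\end{document}
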